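\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,eucal}

\renewcommand{\:}{\colon}
\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\wot}{\mathbin{\widehat\otimes}}
\newcommand{\plim}{\varprojlim\nolimits}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\newcommand{\Modl}{{\operatorname{\mathsf{--Mod}}}}
\newcommand{\Contra}{{\operatorname{\mathsf{--Contra}}}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\C}{\mathcal C}
\newcommand{\sE}{\mathsf E}
\newcommand{\boN}{\mathbb N}
\newcommand{\boT}{\mathbb T}
\newcommand{\boZ}{\mathbb Z}

\newcommand{\Section}[1]{\bigskip\section{#1}\medskip}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
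\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}

\begin{document}

\title{Modules arising from contramodules \\
over locally finite categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 Let $\sE$ be a locally finite $k$-linear category and $\C_\sE$ be its
coalgebra.
 For a lower strictly locally finite $\sE$, we describe all
the $\sE$-modules that arise from $\C_\sE$-contramodules.
 Positselski's criterion, proved for modules with finite-dimensional
components, is shown to hold in all dimensions less
than~$|k|^{\aleph_0}$.
 This bound is sharp, and his question about a single
finite-dimensional component has a negative answer.
 For an arbitrary $\sE$, we describe the locally finite modules that
are direct summands of contramodules.
 The passage to direct summands is essential: the existence problem for
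contramodule structures on representations of posets contains
the existence problem for $n$-dimensional representations of any
associative algebra.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
\medskip

 Let $\sE$ be a locally finite linear category over a field~$k$.
 So the spaces of morphisms $\sE(x,y)$ are finite-dimensional, and
the preorder generated by the nonzero morphisms has finite intervals.
 In the paper~\cite{Plfin}, Positselski considers the coalgebra
$\C_\sE=\bigoplus_{x,y}\sE(x,y)^*$ and the forgetful functor
$$
 \Theta\:\C_\sE\Contra\rarrow\sE\Modl.
$$
 Lifting a left $\sE$-module $P$ along $\Theta$ means assigning values
in $P(y)$, in an associative way, to the infinite sums $\sum_xf_xp_x$
with $f_x\in\sE(x,y)$ and $p_x\in P(x)$.
 For which modules can this be done?

 The main result~\cite[Theorem~4.2]{Plfin} gives the answer under
two assumptions.
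 The module must be \emph{locally finite}, that is, all the spaces
$P(x)$ must be finite-dimensional.
 The category must be \emph{lower strictly locally finite}, which is
a finite generation condition on the morphisms into each object.
 Then $P$ arises from a contramodule if and only if it is
\emph{contrafinite}: each $P(y)$ receives nonzero action maps from only
finitely many spaces~$P(x)$.
 The present paper is concerned with removing the two assumptions.

 Full-and-faithfulness of contramodule forgetful functors has been
studied in considerable generality; see~\cite{Psm},
\cite[Section~6]{Pcoun}, and~\cite{Phff}.
 The essential images are known in more special situations.
 For the adic completion of a commutative ring at a finitely generated
ideal, one obtains the quotseparated contramodules
\cite[Proposition~1.5]{Pdc}.
 For the completion associated with an injective flat ring epimorphism
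of countable type, one obtains a perpendicular
subcategory~\cite{Pcoun}.
 The recent paper~\cite{Phom} describes the image of one contramodule
category in another under a proflatness assumption.
 In all of these descriptions the functor is fully faithful, which
the functor $\Theta$ need not be.

 Our first result removes the assumption on the module.
 Denote by $F_y^n\subset\sE({-},y)$ the right $\sE$-module of all
morphisms coming to~$y$ from distance at least~$n$.
 Theorem~\ref{all-contramodules} says that an \emph{arbitrary} left
module $P$ over a lower strictly locally finite category arises from
a contramodule if and only if, for every object~$y$,
$$
 \plim^1_n(F_y^n\ot_\sE P)=0
 \quad\text{and the map}\quad
 \plim_n(F_y^n\ot_\sE P)\rarrow P(y)\quad\text{vanishes.}
$$

 From this we find the exact range of the contrafiniteness criterion
(Theorem~\ref{exact-range}).
 Leave aside the trivial case when all the modules $\sE({-},y)$ are
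finite-dimensional.
 Then the criterion is valid for all modules with components of
dimension less than an infinite cardinal~$\kappa$ if and only if $\sE$
is lower strictly locally finite and $\kappa\le|k|^{\aleph_0}$.
 It is asked in~\cite[Question~4.12]{Plfin} whether
finite-dimensionality of the single space $P(y)$ forces
contrafiniteness at~$y$.
 Proposition~\ref{question-answered} shows that the answer is negative
whenever $\sE({-},y)$ is infinite-dimensional.

 The second half of the paper removes the assumption on the category.
 For an \emph{arbitrary} locally finite $\sE$,
Theorem~\ref{summands-described} characterizes the submodules and
the pure submodules of contramodules.
 In particular, a locally finite module $P$ is a direct summand of
the underlying module of a contramodule if and only if the map
$\plim_n(M_n\ot_\sE P)\rarrow M\ot_\sE P$ vanishes for every finitely
presented right module $M$ and every descending sequence of submodules
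$M_n\subset M$ with zero intersection.
 For a class of categories including the path categories of quivers
with infinitely many arrows at a vertex, we describe the locally finite
modules in the image of $\Theta$ itself (Theorem~\ref{few-relations}).

 One would like to have such a description of the image for
every~$\sE$.
 Theorem~\ref{universality} shows that no criterion of the above kind
can provide it.
 Given any $k$-algebra $A$, we construct a poset $X$ and a $kX$-module
$P$ with components of dimension at most~$2$ such that $P^{\oplus n}$
arises from a contramodule if and only if $A$ has an $n$-dimensional
module.
 Thus the essential image of $\Theta$ need not be closed under direct
summands, and membership in it can be equivalent to the existence of
a rational point on any prescribed affine variety.
 When both the assumptions of~\cite[Theorem~4.2]{Plfin} are dropped
at once, our results describe only the submodules and the pure
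submodules of contramodules.

 Several classical ideas are used below.
 Computing a derived completion in terms of $\plim$ and $\plim^1$
goes back to Greenlees and May~\cite{GM} in the commutative setting.
 The dimension count in Proposition~\ref{small-dimension} is a linear
version of Gray's argument for towers of countable groups~\cite{Gr}.
 Proposition~\ref{question-answered} is modeled on the standard example
of a nonseparated contramodule~\cite[Section~1.5]{Prev}, and
Example~\ref{zigzag} is an Eilenberg swindle.

\Section{Preliminaries on Locally Finite Categories and Contramodules}

 Throughout, $\sE$ is a small $k$-linear category without zero objects,
the symbol~$\ot$ without a subscript means~$\ot_k$, and
$\boN=\{0,1,2,\dots\}$.
 Left (respectively, right) $\sE$-modules are covariant (respectively,
contravariant) $k$-linear functors from $\sE$ to vector spaces.
 A module is \emph{locally finite} if all its components are
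finite-dimensional, and \emph{finite-dimensional} if in addition only
finitely many of them are nonzero.

 We use the terminology of~\cite{Plfin}.
 Write $x\preceq y$ if $y$~can be reached from~$x$ along a finite
sequence of nonzero morphisms.
 The associated equivalence relation and strict order are denoted
by $\sim$ and~$\prec$.
 Morphisms $x\rarrow y$ with $x\prec y$ are called \emph{long}.
 The category $\sE$ is \emph{locally finite} if all the spaces
$\sE(x,y)=\Hom_\sE(x,y)$ are finite-dimensional and all the sets
$\{z\mid x\preceq z\preceq y\}$ are finite.
 This is assumed from now on.
 In particular, the $\sim$-classes are finite.

 For $x\preceq y$, the \emph{distance} $d(x,y)$ is the largest~$n$ for
which there is a chain $x\sim z_0\prec z_1\prec\dots\prec z_n\sim y$.
 One has $d(x,y)\ge d(x,z)+d(z,y)$ for $x\preceq z\preceq y$.
 Hence the representable right module $F_y=\sE({-},y)$ has submodules
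$$
 F_y=F_y^0\supset F_y^1\supset F_y^2\supset\dotsb,
$$
where $F_y^n(x)=\sE(x,y)$ if $x\preceq y$ and $d(x,y)\ge n$, and
$F_y^n(x)=0$ otherwise.
 Their intersection is zero.
 In this notation, $\sE$ is \emph{lower strictly locally
finite}~\cite[Definition~3.6]{Plfin} if and only if all the modules
$F_y^1$ are finitely generated.

\begin{defn}
 A right $\sE$-module $M$ is \emph{bounded} if it is locally finite
and, for every object~$x$, there are only finitely many $z\succeq x$
with $M(z)\ne0$.
\end{defn}

 Finitely generated right modules and their submodules are bounded.
 For a family of vector spaces $V=(V(x))_{x\in\sE}$, put
$$
 M[V]=\bigoplus\nolimits_x M(x)\ot V(x)\,\subset\,
 M[[V]]=\prod\nolimits_x M(x)\ot V(x).
$$
 The free left module $L(V)$ on $V$ has the components
$L(V)(y)=F_y[V]$.
 Define a family $\boT(V)$ by $\boT(V)(y)=F_y[[V]]$.
 For a bounded module $M$, the action of $\sE$ induces a map
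$$
 a_M\:M[[\boT(V)]]=\prod\nolimits_{x,z}M(z)\ot\sE(x,z)\ot V(x)
 \rarrow M[[V]],
$$
since only finitely many~$z$ contribute for each~$x$.
 The maps $a_{F_y}$ and the identity morphisms of $\sE$ make $\boT$
a monad on the category of families of vector spaces.

 Left $\C_\sE$-contramodules are the same as algebras over this monad;
see~\cite[Construction~3.1 and the proof of Proposition~7.5]{Plfin}.
 The reader may take this as the definition.
 Thus a \emph{contramodule} $\fQ$ is a family of vector spaces with
linear maps
$$
 \pi_y\:F_y[[\fQ]]=\prod\nolimits_x\sE(x,y)\ot\fQ(x)\rarrow\fQ(y)
$$
such that $\pi_y(\id_y\ot q)=q$ and
$\pi_y\circ a_{F_y}=\pi_y\circ F_y[[\pi]]$.
 Restricting $\pi_y$ to $F_y[\fQ]$ gives the left $\sE$-module
$\Theta(\fQ)$, which we often denote simply by~$\fQ$.
 A module \emph{arises from a contramodule} if it lies in the essential
image of~$\Theta$.
 Equivalently, its module structure extends to a contramodule structure.

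 Contramodules form an abelian category, in which limits and finite
colimits are computed componentwise.
 The contramodule $\boT(V)$ is free on~$V$.
 Consequently, $\Theta$ has a left adjoint functor $\Delta$, which
takes the cokernel of a morphism $L(W)\rarrow L(V)$ to the cokernel
of the induced morphism $\boT(W)\rarrow\boT(V)$.
 We denote the adjunction unit by $\eta_P\:P\rarrow\Theta\Delta(P)$.

 A left module $P$ is \emph{$y$-contrafinite} if the action map
$\sE(x,y)\ot P(x)\rarrow P(y)$ is zero for all but finitely many~$x$.
 It is \emph{contrafinite} if this holds for all~$y$.
 We will use the following two results.

\begin{thm}[\cite{Plfin}] \label{quoted}
\textup{(a)} Every contrafinite module has a contramodule structure,
in which $\pi_y$ is the sum of the finitely many nonzero action
maps. \par
\textup{(b)} If\/ $\sE$ is lower strictly locally finite, then\/
$\Theta$ is fully faithful.
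\end{thm}

\begin{proof}
 Part~(a) is shown in the proof of the ``if'' implication
of~\cite[Theorem~4.2]{Plfin}.
 Part~(b) is~\cite[Theorem~3.7]{Plfin}.
\end{proof}

 For a tower of vector spaces $T_0\leftarrow T_1\leftarrow\dotsb$ with
transition maps~$\iota$, the spaces $\plim T_n$ and $\plim^1T_n$ are
the kernel and the cokernel of the endomorphism
$(\zeta_n)\longmapsto(\zeta_n-\iota\zeta_{n+1})$ of $\prod_nT_n$.
 A short exact sequence of towers gives a six-term exact sequence,
and $\plim^1$ is right exact~\cite[Section~3.5]{Wei}.

\Section{Completed Tensor Product and the Adjunction Unit}

 In this section we compute the kernel and the cokernel of the map
$\eta_P$.
 The following construction is a variant of the contratensor
product~\cite[Section~3.1]{Prev}.

\begin{constr}
 For a bounded right module $M$ and a contramodule $\fQ$, put
$$
 M\wot\fQ=\coker\bigl(a_M-M[[\pi]]\:M[[\boT(\fQ)]]\rarrow
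 M[[\fQ]]\bigr).
$$
 The inclusion $M[\fQ]\subset M[[\fQ]]$ induces a natural map
$M\ot_\sE\fQ\rarrow M\wot\fQ$.
\end{constr}

\begin{lem} \label{completed-tensor}
\textup{(a)} The functor $\wot$ is right exact in each argument. \par
\textup{(b)} The maps $\pi_y$ and $a_M$ induce isomorphisms
$F_y\wot\fQ\simeq\fQ(y)$ and $M\wot\boT(V)\simeq M[[V]]$. \par
\textup{(c)} For a finitely presented $M$, the map
$M\ot_\sE\fQ\rarrow M\wot\fQ$ is an isomorphism. \par
\textup{(d)} If $M=\bigoplus_\alpha M_\alpha$ is bounded, then
$M\wot\fQ\simeq\prod_\alpha(M_\alpha\wot\fQ)$.
\end{lem}

\begin{proof}
 Part~(a) holds because $M[[\fQ]]$ and $M[[\boT(\fQ)]]$ are exact in
each argument.
 For part~(b), let $u$ be the unit of~$\boT$.
 The diagram $\boT\boT(\fQ)\rightrightarrows\boT(\fQ)\rarrow\fQ$ is
a coequalizer split by $u_\fQ$ and~$u_{\boT(\fQ)}$.
 The diagram $M[[\boT\boT(V)]]\rightrightarrows M[[\boT(V)]]\rarrow
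M[[V]]$ is a coequalizer split by $M[[u_V]]$ and $M[[\boT(u_V)]]$.
 Part~(c) follows from (a) and~(b).
 In part~(d), each $M(x)$ is a finite direct sum of the spaces
$M_\alpha(x)$, so $M[[V]]=\prod_\alpha M_\alpha[[V]]$ for all~$V$.
 It remains to use exactness of products.
\end{proof}

\begin{defn}
 A \emph{vanishing chain} $M_\bullet$ in a bounded module $M$ is
a sequence of submodules $M=M_0\supset M_1\supset\dotsb$ with zero
intersection.
 Since $M$ is locally finite, this means that, for each~$x$, one has
$M_n(x)=0$ for large~$n$.
 For a left module $P$, we denote the natural projection by
$$
 \lambda(M_\bullet,P)\:\plim_n(M_n\ot_\sE P)\rarrow M\ot_\sE P.
$$
\end{defn}

\begin{prop} \label{unit-computed}
 Let $P$ be a left\/ $\sE$-module, $M$ be a bounded right\/
$\sE$-module, and $\eta_{M,P}\:M\ot_\sE P\rarrow M\wot\Delta(P)$ be
the map induced by~$\eta_P$. \par
\textup{(a)} The kernel of $\eta_{M,P}$ is the union of the images of
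the maps $\lambda(M_\bullet,P)$ over all the vanishing chains
in~$M$. \par
\textup{(b)} If $M_\bullet$ is a vanishing chain with all the quotients
$M/M_n$ finite-dimensional, then there is an exact sequence
$$
 \plim_n(M_n\ot_\sE P)\rarrow M\ot_\sE P\rarrow M\wot\Delta(P)
 \rarrow\plim^1_n(M_n\ot_\sE P)\rarrow0.
$$
\end{prop}

\begin{proof}
 Choose a presentation $L(W)\rarrow L(V)\rarrow P\rarrow0$.
 For every submodule $M'\subset M$, Lemma~\ref{completed-tensor}(a--b)
and its analogue for~$\ot_\sE$ give
\begin{align*}
 M'\ot_\sE P&=\coker(\partial\:M'[W]\to M'[V]), \\
 M'\wot\Delta(P)&=\coker(\partial\:M'[[W]]\to M'[[V]]).
\end{align*}
 For $w=(w_z)_z\in M[[W]]$, we have $\partial w=\sum_z\partial w_z$,
where $\partial w_z\in M[V]$ is supported on finitely many objects
$x\preceq z$.
 The $x$-component of $\partial w$ depends only on the components~$w_z$
with $z\succeq x$ and $M(z)\ne0$, and there are finitely many such~$z$.

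 Part~(a): let $M_\bullet$ be a vanishing chain.
 Represent an element of $\plim_n(M_n\ot_\sE P)$ by elements
$v_n\in M_n[V]$.
 Then $v_n-v_{n+1}=\partial w^{(n)}$ for some $w^{(n)}\in M_n[W]$.
 The sum $w=\sum_nw^{(n)}\in M[[W]]$ is finite in each component, and
$\partial w=\sum_n(v_n-v_{n+1})=v_0$.
 So the class of~$v_0$ is annihilated by~$\eta_{M,P}$.

 Conversely, suppose that $v\in M[V]$ equals $\partial w$ for some
$w\in M[[W]]$.
 Call a pair $(x,z)$ \emph{linked} if the $x$-component of
$\partial w_z$ is nonzero.
 Each object occurs in only finitely many linked pairs.
 Hence there are at most countable sets of objects $X$ and $Z$ such
that $X$ contains the support of~$v$ and, for every linked pair $(x,z)$,
one has $x\in X$ if and only if $z\in Z$.
 Replacing $w_z$ by zero for all $z\notin Z$ preserves the equation
$\partial w=v$.
 So we can assume that $w$ is supported on~$Z$.

 Write $Z$ as the union of finite sets
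$\varnothing=Z_0\subset Z_1\subset\dotsb$.
 Put $M_0=M$, and for $n\ge1$ let $M_n\subset M$ be generated by
the spaces $M(z)$ with $z\in Z\setminus Z_n$.
 This is a vanishing chain, because $M$ is bounded.
 Let $w^{(n)}\in M_n[[W]]$ be the part of~$w$ supported on
$Z\setminus Z_n$, and put $v_n=\partial w^{(n)}\in M_n[[V]]$.
 The element $v_n=v-\partial(w-w^{(n)})$ has finite support, so
$v_n\in M_n[V]$.
 Furthermore, $v_n-v_{n+1}\in\partial(M_n[W])$.
 Thus the classes of the $v_n$ form an element of
$\plim_n(M_n\ot_\sE P)$, whose image in $M\ot_\sE P$ is the class
of~$v$.

 Part~(b): let $M'_\bullet$ be any other vanishing chain.
 As $M/M_n$ has finite support, $M_n$ contains $M'_m$ for large~$m$.
 Therefore, the image of $\lambda(M'_\bullet,P)$ is contained in that
of $\lambda(M_\bullet,P)$, and exactness at $M\ot_\sE P$ follows
from~(a).

 Next, we have $\plim_n(M/M_n)[V]=\plim_n(M/M_n)[[V]]=M[[V]]$.
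 So the exact sequence of towers
$0\to M_n[V]\to M[V]\to(M/M_n)[V]\to0$ gives an isomorphism
$M[[V]]/M[V]\simeq\plim^1_nM_n[V]$.
 The same holds for $W$, compatibly with~$\partial$.
 Hence the cokernel of $\eta_{M,P}$ is the cokernel of
$\plim^1_nM_n[W]\rarrow\plim^1_nM_n[V]$.
 By right exactness of $\plim^1$, this is $\plim^1_n(M_n\ot_\sE P)$.
\end{proof}

\Section{Description of Arbitrary Contramodules}

 The following theorem imposes no finiteness condition on the module.

\begin{thm} \label{all-contramodules}
 Let\/ $\sE$ be a lower strictly locally finite $k$-linear category.
 A left\/ $\sE$-module $P$ arises from a\/ $\C_\sE$-contramodule if and
only if the following two conditions hold for every object
$y\in\sE$\textup: \par
\textup{(i)} $\plim^1_n(F_y^n\ot_\sE P)=0$\textup; \par
\textup{(ii)} the map\/ $\plim_n(F_y^n\ot_\sE P)\rarrow P(y)$ is zero.
\end{thm}

 In other words, the system of equations
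$\zeta_n-\iota\zeta_{n+1}=\xi_n$, \,$n\ge0$, must be solvable for
all right-hand sides $\xi_n\in F_y^n\ot_\sE P$, and it must determine
$\zeta_0\in P(y)$ uniquely.

\begin{lem} \label{tails}
 Let\/ $\sE$ be lower strictly locally finite, $y\in\sE$, and $n\ge0$.
 Then \par
\textup{(a)} there are only finitely many $x\preceq y$ with
$d(x,y)\le n$\textup; \par
\textup{(b)} the module $F_y/F_y^n$ is finite-dimensional and
the module $F_y^n$ is finitely generated.
\end{lem}

\begin{proof}
 Part~(a) is proved by induction on~$n$ for all~$y$ at once, the case
$n=0$ being clear.
 Choose a finite set $Y$ of objects $w\prec y$ carrying generators of
the modules $F_{y'}^1$ for all $y'\sim y$.
 Given $x\prec y$, take a sequence of nonzero morphisms from $x$
to~$y$, and let $z\rarrow y'$ be the last long one.
 Then $y'\sim y$, so there is a nonzero morphism from~$z$ to some
$w\in Y$.
 Thus $x\preceq w$ and $d(x,w)<d(x,y)$, and the induction hypothesis
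applies.

 Part~(b): the first assertion follows from~(a).
 For the second one, it suffices to show that every finite-dimensional
right module $N\ne0$ is finitely presented.
 Take a nonzero element of $N(x)$, where $x$ is minimal in the support
of~$N$.
 It generates a submodule $N'$ which is a quotient of $F_x/F_x^1$.
 The latter module is finitely presented and finite-dimensional, so
$N'$ is finitely presented.
 By induction on the dimension, so is $N/N'$, and hence so is~$N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{all-contramodules}]
 By Theorem~\ref{quoted}(b), the right adjoint functor $\Theta$ is
fully faithful.
 So $P$ lies in its essential image if and only if $\eta_P$ is
an isomorphism.
 By Lemma~\ref{tails}(b), Proposition~\ref{unit-computed}(b) applies
to the chain $F_y^\bullet$.
 It gives an exact sequence
$$
 \plim_n(F_y^n\ot_\sE P)\rarrow P(y)\overset{\eta_P}\rarrow
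 \Delta(P)(y)\rarrow\plim^1_n(F_y^n\ot_\sE P)\rarrow0.
$$
 Thus (i) means that $\eta_P$ is surjective at~$y$, and (ii) means
that it is injective at~$y$.
\end{proof}

\begin{ex} \label{poset-example}
 Let $X$ be a poset with finite intervals and $\sE=kX$ be its
$k$-linearization.
 Then $\C_\sE$ is the incidence coalgebra of~$X$.
 A submodule $M\subset F_y$ is determined by its support, and
$M\ot_\sE P$ is the colimit of $P$ over this support.
 So the towers in the theorem consist of the colimits of $P$ over
the subposets $\{x\le y\mid d(x,y)\ge n\}$.
 For $X=\boZ$, the criterion says that both $\plim$ and $\plim^1$ of
the tower $P(0)\leftarrow P(-1)\leftarrow\dotsb$ vanish.
 This is the graded form of the familiar description of contramodules
over the power series in one variable.
\end{ex}

\Section{The Range of the Contrafiniteness Criterion}

 Contrafinite modules always arise from contramodules.
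 In this section we determine when the converse holds.
 Recall that $\dim_kk^\boN=|k|^{\aleph_0}$, by the Erd\H os--Kaplansky
theorem~\cite[Chapter~IX]{Jac}.

\begin{thm} \label{exact-range}
 Let\/ $\sE$ be a locally finite $k$-linear category and $\kappa$~be
an infinite cardinal.
 The following conditions are equivalent\textup: \par
\textup{(1)} every\/ $\C_\sE$-contramodule\/ $\fQ$ with\/
$\dim_k\fQ(x)<\kappa$ for all $x\in\sE$ is contrafinite\textup; \par
\textup{(2)} either all the modules $F_y$ are finite-dimensional, or\/
$\sE$ is lower strictly locally finite and $\kappa\le|k|^{\aleph_0}$.
\end{thm}

 The implication (2)\,$\Rightarrow$\,(1) for $\kappa=\aleph_0$
is~\cite[Theorem~4.2]{Plfin}.
 The proof of the theorem consists of three propositions.

\begin{prop} \label{small-dimension}
 Let\/ $\sE$ be lower strictly locally finite, $\fQ$ be a contramodule,
and $y\in\sE$.
 If\/ $\dim_k\fQ(x)<|k|^{\aleph_0}$ for all but finitely many
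$x\preceq y$, then\/ $\fQ$ is $y$-contrafinite.
\end{prop}

\begin{proof}
 Put $T_n=F_y^n\ot_\sE\fQ$.
 By Lemma~\ref{tails}(b), $T_n$ is a quotient of a finite direct sum
of spaces $\fQ(x)$ with $d(x,y)\ge n$.
 So $\dim_kT_n<|k|^{\aleph_0}$ for all large~$n$.
 Fix such an~$n$, and let $W_m\subset T_n$ be the image of $T_m$ for
$m\ge n$.
 By Theorem~\ref{all-contramodules}(i) and right exactness of
$\plim^1$, we have $\plim^1_mW_m=0$.
 Hence $T_n$ maps onto the vector space
$\plim_mT_n/W_m\simeq\prod_{m\ge n}W_m/W_{m+1}$.
 If infinitely many factors were nonzero, this product would contain
a copy of~$k^\boN$, contrary to the bound on $\dim_kT_n$.
 So the sequence $W_m$ stabilizes.

 It follows that the images of $T_m$ in $T_n$ stabilize for
every~$n\ge0$.
 The stable images form a tower of surjections.
 Thus the stable image in $T_0=\fQ(y)$ is the image of $\plim_nT_n$,
which is zero by Theorem~\ref{all-contramodules}(ii).
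 So the map $T_m\rarrow\fQ(y)$ vanishes for some~$m$.
 This means that the action maps into $\fQ(y)$ vanish for all~$x$ with
$d(x,y)\ge m$, and Lemma~\ref{tails}(a) finishes the proof.
\end{proof}

 The next proposition shows that the cardinal $|k|^{\aleph_0}$ is
optimal for every category.
 It also answers~\cite[Question~4.12]{Plfin} in the negative.

\begin{prop} \label{question-answered}
 Let\/ $\sE$ be lower strictly locally finite and $y$~be an object
for which $F_y$ is infinite-dimensional.
 Then there is a contramodule\/ $\fQ$ which is not $y$-contrafinite,
while\/ $\dim_k\fQ(y)<\infty$ and\/ $\dim_k\fQ(x)\le|k|^{\aleph_0}$
for all~$x$.
\end{prop}

\begin{proof}
 Put $V(x)=k$ for $x\preceq y$ and $V(x)=0$ otherwise.
 By Lemma~\ref{tails}(a), the family $V$ has countable support.
 So the components of $\boT(V)$ have dimensions at
most~$|k|^{\aleph_0}$.
 The quotient $F_y[[V]]/F_y[V]$ is a nonzero module over
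the finite-dimensional algebra $\sE(y,y)$, so it has a simple quotient.
 Thus there is a maximal $\sE(y,y)$-submodule
$H\subset F_y[[V]]=\boT(V)(y)$ containing $F_y[V]$.
 View $H$ as a family concentrated at~$y$, and let $\fQ$ be
the cokernel of the induced morphism $\boT(H)\rarrow\boT(V)$.
 Since $\boT(H)(y)=\sE(y,y)\ot H$, the space $\fQ(y)=F_y[[V]]/H$ is
nonzero and finite-dimensional.

 Let $h_i\in\sE(w_i,y)$ be a finite set of generators of~$F_y^n$.
 Given $(f_x)_x\in F_y^n[[V]]$, write $f_x=\sum_ih_ig_{i,x}$.
 Then $(f_x)_x=\sum_ih_i\cdot(g_{i,x})_x$ with
$(g_{i,x})_x\in\boT(V)(w_i)$.
 So the image of $F_y^n\ot_\sE\boT(V)$ in $F_y[[V]]$ contains
$F_y^n[[V]]$.
 As $F_y^n[[V]]+F_y[V]=F_y[[V]]$, the map
$F_y^n\ot_\sE\fQ\rarrow\fQ(y)$ is surjective for every~$n$.
 For a $y$-contrafinite module it would vanish for large~$n$.
\end{proof}

\begin{prop} \label{strictness-necessary}
 If\/ $\sE$ is not lower strictly locally finite, then there is
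a locally finite contramodule which is not contrafinite.
\end{prop}

\begin{proof}
 Let $I^2(x,w)\subset\sE(x,w)$ be the span of the compositions of two
long morphisms.
 Choose~$y$ such that $F_y^1$ is not finitely generated.
 Induction on the distance shows that $F_y^1$ is generated by the spaces
$\sE(x,y)$ with $x\prec y$ and $\sE(x,y)\ne I^2(x,y)$.
 So there are infinitely many such~$x$.
 For each of them, $N_x=\bigoplus_{w\sim y}\sE(x,w)/I^2(x,w)$ is
a nonzero left module over the finite-dimensional algebra
$B=\bigoplus_{w,w'\sim y}\sE(w,w')$.
 Hence there exist a simple $B$-module $S=\bigoplus_{w\sim y}S(w)$,
an infinite set $X$ of objects $x\prec y$, and $B$-linear surjections
$N_x\rarrow S$ for all $x\in X$.
 Extend the summation of finitely supported families to a linear
function $\sigma\:k^X\rarrow k$.
 We obtain a $B$-linear map
$$
 \phi\:\prod\nolimits_{x\in X}N_x\rarrow S^X=k^X\ot S
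 \xrightarrow{\,\sigma\ot\id\,}S,
$$
whose restriction to every factor is surjective.

 Put $V(x)=k$ for $x\in X$ and $V(x)=0$ otherwise.
 Define subspaces $\fK(w)$ in $\boT(V)(w)=\prod_{x\in X}\sE(x,w)$
as follows.
 For $w\prec y$, take the product of the factors with $x\prec w$.
 For $w\sim y$, take the kernel of the map $\boT(V)(w)\rarrow S(w)$
induced by~$\phi$.
 For $w\not\preceq y$, take the whole space.

 Let us check that $\pi_w(F_w[[\fK]])\subset\fK(w)$ for $w\preceq y$.
 If $w\prec y$, then every $z\preceq w$ satisfies $z\prec y$, and
the elements of $\fK(z)$ are supported on objects $x\prec z\preceq w$.
 So their infinite sums are supported on objects $x\prec w$.
 If $w\sim y$, then the finitely many terms indexed by $z\sim y$ lie
in $\fK(w)$ because $\phi$ is $B$-linear.
 The sum of all the terms indexed by $z\prec y$ lies in
$\prod_xI^2(x,w)\subset\fK(w)$.

 Thus $\fQ=\boT(V)/\fK$ is a contramodule.
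 Its components are $\bigoplus_{x\in X,\,x\sim w}\sE(x,w)$ for
$w\prec y$, the spaces $S(w)$ for $w\sim y$, and zero otherwise.
 So it is locally finite.
 Choose $w\sim y$ with $S(w)\ne0$.
 For every $x\in X$, applying $\sE(x,w)$ to the class of $\id_x$ in
$\fQ(x)$ produces the whole space $S(w)$.
 Hence $\fQ$ is not $w$-contrafinite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact-range}]
 If all the modules $F_y$ are finite-dimensional, then every left
module is contrafinite, and both the conditions hold.
 Otherwise, (2) implies~(1) by Proposition~\ref{small-dimension}.
 Conversely, (1) implies lower strict local finiteness by
Proposition~\ref{strictness-necessary}, and then it implies
$\kappa\le|k|^{\aleph_0}$ by Proposition~\ref{question-answered}.
\end{proof}

\Section{Direct Summands of Contramodules}

 From now on, lower strict local finiteness is not assumed.
 A monomorphism of left $\sE$-modules is \emph{pure} if it stays
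injective after applying $M\ot_\sE{-}$ for every finitely presented
right module~$M$.
 By passage to direct limits, it then does so for every right module.

\begin{thm} \label{summands-described}
 Let\/ $\sE$ be a locally finite $k$-linear category and $P$ be
a left\/ $\sE$-module. \par
\textup{(a)} The module $P$ embeds into\/ $\Theta(\fQ)$ for some
contramodule\/ $\fQ$ if and only if $\lambda(M_\bullet,P)=0$ for all
vanishing chains in all the modules~$F_y$. \par
\textup{(b)} The module $P$ embeds purely into\/ $\Theta(\fQ)$ for some
contramodule\/ $\fQ$ if and only if $\lambda(M_\bullet,P)=0$ for all
vanishing chains in all finitely presented right\/ $\sE$-modules. \par
\textup{(c)} If $P$ is locally finite, then it is a direct summand of\/
$\Theta(\fQ)$ for some contramodule\/ $\fQ$ if and only if
the condition in~\textup{(b)} holds.
\end{thm}

 The contramodule $\fQ$ in part~(c) is not required to be locally
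finite.

\begin{proof}
 Every morphism $P\rarrow\Theta(\fQ)$ factors through~$\eta_P$.
 So $P$ has a (pure) embedding into some $\Theta(\fQ)$ if and only if
$\eta_P$ is a (pure) monomorphism.
 For a finitely presented module $M$, Lemma~\ref{completed-tensor}(c)
identifies $M\ot_\sE\eta_P$ with~$\eta_{M,P}$.
 Thus (a) and~(b) follow from Proposition~\ref{unit-computed}(a).

 Split monomorphisms are pure.
 Conversely, let $P$ be locally finite and $P\rarrow Q$ be a pure
monomorphism.
 Let $N$ be the right module $N(x)=P(x)^*$.
 Then $\Hom_\sE({-},P)\simeq(N\ot_\sE{-})^*$.
 Since $N\ot_\sE P\rarrow N\ot_\sE Q$ is injective, the map
$\Hom_\sE(Q,P)\rarrow\Hom_\sE(P,P)$ is surjective.
 This proves~(c).
\end{proof}

 For a left module $K$, let $IK\subset K$ be the submodule spanned by
the images of the long morphisms.
 We call a module \emph{reduced} if it has no nonzero submodule $K$
with $IK=K$.

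\begin{cor} \label{reduced-necessary}
 The underlying module of any contramodule is reduced.
\end{cor}

\begin{proof}
 Let $K=IK$ be a submodule of a contramodule.
 The relation $f\ot gp=fg\ot p$, applied to long morphisms~$g$, shows
that the maps $F_y^{n+1}\ot_\sE K\rarrow F_y^n\ot_\sE K$ are surjective.
 So $\lambda(F_y^\bullet,K)$ maps onto $K(y)$.
 This map is zero by Theorem~\ref{summands-described}(a), hence $K=0$.
\end{proof}

 Over a lower strictly locally finite category, a locally finite reduced
module $P$ is contrafinite.
 Indeed, there is a least submodule $K$ with contrafinite $P/K$,
and contrafinite modules are closed under
extensions~\cite[Lemmas~4.10 and~4.8]{Plfin}.
 As $K/IK$ is contrafinite, one gets $IK=K$.
 So one can restate~\cite[Theorem~4.2]{Plfin} with ``reduced'' in place
of ``contrafinite''.
 In this form the theorem extends to many other categories, as we will
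see in the next section.
 It does not extend to all of them.

\begin{ex} \label{zigzag}
 Let $X$ be the poset with elements $y$, $z_i$, $x_i$ ($i\in\boN$) and
the order generated by $x_i<z_i$, \ $x_i<z_{i+1}$, and $z_i<y$.
 Let $P$ be the constant $kX$-module with the value~$k$.
 It is reduced, as there are no three composable long morphisms.
 For $n\ge1$, let $M_n\subset M_0=F_y$ be generated by the components
at the objects $z_i$, \,$i\ge n$.
 This is a vanishing chain of modules with connected supports.
 By Example~\ref{poset-example}, the tower $M_n\ot_{kX}P$ is constant
with the value~$k$.
 So $\lambda(M_\bullet,P)\ne0$, and $P$ does not even embed into
a contramodule.
\end{ex}

\Section{Categories with Few Relations}

 A module is \emph{pure-projective} if it is a direct summand of
a direct sum of finitely presented modules.

\begin{thm} \label{few-relations}
 Let\/ $\sE$ be a locally finite $k$-linear category such that all
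maximal submodules of the modules $F_y$ are pure-projective.
 Then a locally finite left\/ $\sE$-module arises from
a\/ $\C_\sE$-contramodule if and only if it is reduced.
\end{thm}

\begin{ex}
 Take a quiver with finitely many paths between any two vertices.
 The set of arrows ending at a vertex may have any cardinality.
 Let $\sE$ be the quotient of its $k$-linear path category by a set of
relations, which are linear combinations of parallel paths of positive
length.
 Assume that only finitely many of the relations end at any given
vertex.
 The only maximal submodule of $F_y$ is $F_y^1$, and it has
the standard presentation
$$
 \bigoplus\nolimits_{\text{relations }x\to y}F_x\rarrow
 \bigoplus\nolimits_{\text{arrows }z\to y}F_z\rarrow F_y^1\rarrow0.
$$
 The leftmost sum is finite, so $F_y^1$ is the direct sum of a finitely
presented module and a free one.
 Thus the theorem applies to~$\sE$.
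\end{ex}

\begin{lem} \label{lifting}
 In the assumptions of Theorem~\textup{\ref{few-relations}}, let\/
$0\to S\to P\to\fQ\to0$ be an exact sequence of left\/ $\sE$-modules,
where\/ $\fQ$ is a contramodule and $S$ is simple and
finite-dimensional.
 Then $P$ has a contramodule structure for which $P\rarrow\fQ$ is
a contramodule morphism.
\end{lem}

\begin{proof}
 Write $S=(F_y/R)^*$, where $R\subset F_y$ is a maximal submodule, and
give $S$ the contramodule structure of Theorem~\ref{quoted}(a).
 For a left module $Z$, denote by $RZ$ the image of
$R\ot_\sE Z\rarrow Z(y)$.
 Module morphisms $\phi\:Z\rarrow S$ correspond to linear functions
$\ell\:Z(y)\rarrow k$ vanishing on $RZ$, by the rule
$\phi(z)(f)=\ell(fz)$.

 If $Z$ is a contramodule and $\ell$ vanishes on $\pi_y(R[[Z]])$, then
$\phi$ is a contramodule morphism.
 Indeed, for $s\in F_w[[Z]]$ and $f\in\sE(w,y)$, we have
$\phi(\pi_w(s))(f)=\ell(\pi_y(fs))$.
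 Outside of the finite support of $S$ one has $R(x)=F_y(x)$.
 So all the components of~$s$ outside of this support can be discarded
without changing $\ell(\pi_y(fs))$.
 The remaining finite sum is $\pi_w(F_w[[\phi]](s))(f)$, as required.

 Next we observe that the map $R\ot_\sE\fQ\rarrow R\wot\fQ$ is
injective.
 Choose a split embedding $R\rarrow\bigoplus_\alpha R_\alpha$ with
finitely presented~$R_\alpha$.
 The induced maps $R\ot_\sE\fQ\rarrow R_\alpha\ot_\sE\fQ$ are jointly
injective, and each of them factors through $R\wot\fQ$ by
Lemma~\ref{completed-tensor}(c).

 Let $V$ be the underlying family of vector spaces of~$\fQ$.
 Denote by $Z\subset\fZ$ the kernels of the natural surjections from
$L(V)\subset\boT(V)$ onto~$\fQ$.
 We claim that
\begin{equation} \label{intersection}
 Z(y)\cap\pi_y(R[[\fZ]])\subset RZ.
\end{equation}
 By Lemma~\ref{completed-tensor}(b), the map
$R\wot\boT(V)\rarrow\boT(V)(y)$ is the inclusion
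$R[[V]]\subset F_y[[V]]$.
 So an element~$z$ of the left-hand side belongs to
$R[[V]]\cap F_y[V]=R[V]=R\ot_\sE L(V)$.
 As an element of $R\wot\boT(V)$, it comes from $R\wot\fZ$.
 Hence its image in $R\wot\fQ$ is zero, and by the previous paragraph
so is its image in $R\ot_\sE\fQ$.
 Therefore, $z$~comes from $R\ot_\sE Z$, which
proves~\eqref{intersection}.

 Lift $L(V)\rarrow\fQ$ to a module morphism $L(V)\rarrow P$, and let
$\phi\:Z\rarrow S$ be its restriction.
 Then $P$ is the pushout of $L(V)\leftarrow Z\rightarrow S$.
 By~\eqref{intersection}, the linear function corresponding to~$\phi$
extends to a linear function on $\fZ(y)$ vanishing on
$\pi_y(R[[\fZ]])$.
 So $\phi$ extends to a contramodule morphism $\fZ\rarrow S$.
 The pushout of $\boT(V)\leftarrow\fZ\rightarrow S$ is a contramodule
extension of $\fQ$ by~$S$.
 The natural module morphism from $P$ to this pushout is the identity
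on $S$ and on~$\fQ$, hence an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{few-relations}]
 ``Only if'' is Corollary~\ref{reduced-necessary}.

 ``If'': let $P$ be locally finite and reduced.
 Consider the pairs consisting of a submodule $K\subset P$ and
a contramodule structure on the module $P/K$; for example, one can
take $K=P$.
 Say that $K'$ dominates $K$ if $K'\subset K$ and $P/K'\rarrow P/K$ is
a contramodule morphism.
 For a nonempty chain of such pairs, the subspaces $K_\alpha(x)$ of
the finite-dimensional space $P(x)$ have a least member.
 So $P/\bigcap_\alpha K_\alpha=\plim_\alpha P/K_\alpha$, and the limit
contramodule structure provides an upper bound for the chain.
 By Zorn's lemma, there is a maximal pair, with a submodule~$K$.

 Suppose that $K\ne0$.
 Then $K/IK\ne0$.
 This module is the direct sum of its restrictions to
the $\sim$-classes, which are finite-dimensional.
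 So $K$ has a finite-dimensional simple quotient $K/K'$.
 Lemma~\ref{lifting}, applied to $0\to K/K'\to P/K'\to P/K\to0$,
contradicts the maximality.
 Thus $K=0$.
\end{proof}

\Section{Universality for Incidence Coalgebras}

 By a \emph{generalized limit} on a vector space $V$ we mean a linear
map $U\:V^\boN\rarrow V$ which annihilates the finitely supported
sequences and satisfies $U(v,v,\dots)=v$.
 If $V$ is a finite-dimensional module over a $k$-algebra $A$, then
an $A$-linear generalized limit exists.
 Indeed, choose a generalized limit~$u$ on~$k$ and take
$U=u\ot\id\:V^\boN=k^\boN\ot V\rarrow V$.

\begin{thm} \label{universality}
 Let $A$ be an associative unital $k$-algebra.
 Then there exist a poset $X$, with finite intervals and without chains
of more than four elements, and a left $kX$-module $P$, with\/
$\dim_kP(x)\le2$ for all~$x$, having the following property.
 For every vector space $V$, the\/ $\C_{kX}$-contramodule structures on
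the module $P\ot V$ correspond bijectively to the pairs consisting of
a left $A$-module structure on $V$ and an $A$-linear generalized limit
on~$V$.

 For any field extension $k'/k$, the poset $X$ and the $k'X$-module
$k'\ot P$ have the same property with respect to the $k'$-algebra
$k'\ot A$.
\end{thm}

\begin{cor} \label{no-additive-criterion}
\textup{(a)} For any additive submonoid $H\subset\boN$, there is
a locally finite module $P$ over a locally finite category $kX$ such
that $P^{\oplus n}$ arises from a contramodule if and only if $n\in H$.
 In particular, $P\oplus P$ may arise from a contramodule while $P$
does not. \par
\textup{(b)} For any affine $k$-scheme $Y$, there is a locally finite
module $P$ over a locally finite category $kX$ such that, for every
field extension $k'/k$, the module $k'\ot P$ arises from
a\/ $\C_{k'X}$-contramodule if and only if $Y(k')\ne\varnothing$.
\end{cor}

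\begin{proof}
 In part~(a), the monoid $H$ has a finite set of generators $n_i>0$.
 Take $A$ to be the product of the algebras of $n_i\times n_i$
matrices.
 In part~(b), take $A$ to be the algebra of functions on $Y$, and
$V=k'$.
\end{proof}

 The conditions in Theorems~\ref{all-contramodules}
and~\ref{summands-described} require some additive functors, or natural
transformations between them, to vanish on~$P$.
 Every condition of this form passes to direct summands, and so do
contrafiniteness and reducedness.
 By Corollary~\ref{no-additive-criterion}(a), no such condition can
describe the essential image of $\Theta$ for all~$\sE$, even among
the locally finite modules.

 The proof of Theorem~\ref{universality} starts from a poset over which
the infinite summation maps can be chosen freely.
 Then we adjoin elements that force equations between these maps.

\begin{lem} \label{inductive-structure}
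 Let $X$ be a poset with finite intervals and a greatest element~$y$.
 A contramodule over\/ $\C_{kX}$ is the same as a contramodule\/ $\fQ$
for the poset $X\setminus\{y\}$, a vector space\/ $\fQ(y)$, and
a linear map $F_y^1\wot\fQ\rarrow\fQ(y)$.
\end{lem}

\begin{proof}
 The axioms at the objects $x<y$ do not involve~$y$.
 We have $F_y[[\fQ]]=F_y^1[[\fQ]]\oplus\fQ(y)$, and the unit axiom
prescribes $\pi_y$ on the second summand.
 The associativity axiom at~$y$ is an equation between two maps defined
on $F_y^1[[\boT(\fQ)]]\oplus\boT(\fQ)(y)$.
 On the second summand it follows from the unit axiom.
 On the first one it says that the restriction of $\pi_y$ to
$F_y^1[[\fQ]]$ factors through $F_y^1\wot\fQ$.
\end{proof}

 For a poset with chains of bounded length, the lemma describes all
contramodule structures by induction on the height of an element~$y$,
since the axioms at~$y$ involve only the elements $x\le y$.

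\begin{constr} \label{forest}
 A \emph{fan} is a poset consisting of a root~$r$ and pairwise
incomparable elements $r_i<r$, \,$i\in\boN$.
 A \emph{double fan} is obtained from a fan by making every~$r_i$
the root of a new fan with elements $r_{ij}<r_i$.
 Let $B$ be a disjoint union of fans and double fans, which we call
its \emph{trees}.
 Let a \emph{weight} $\varepsilon\in\{0,1\}$ be assigned to each tree.
 Define a $kB$-module $P$ by putting $P(x)=k$ for all~$x$ and letting
every strict inequality act by the weight of its tree.

 For a nonminimal $y\in B$, the module $F_y^1$ is the direct sum of
the modules $F_z$ over the immediate predecessors $z$ of~$y$.
 By Lemmas~\ref{completed-tensor}(b,d) and~\ref{inductive-structure},
a contramodule structure on $P\ot V$ amounts to an arbitrary choice,
for each nonminimal~$y$, of a linear map $V^\boN\rarrow V$ equal to
$\varepsilon$~times the sum on the finitely supported sequences.

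 A \emph{row} $\rho=(y;z_0,z_1,\dots)$ consists of an element $y\in B$
and a sequence of pairwise incomparable elements $z_j<y$.
 Given a contramodule structure, we denote by
$S_\rho\:V^\boN\rarrow V$ the restriction of~$\pi_y$ to the components
at the~$z_j$.
 A double fan has the \emph{outer} row $(r;r_0,r_1,\dots)$ and
the \emph{inner} rows $(r_i;r_{i0},r_{i1},\dots)$.
 It also has the \emph{total} row, formed by~$r$ and all the~$r_{ij}$,
enumerated by a fixed bijection $\boN\simeq\boN^2$.
 By associativity,
\begin{equation} \label{iterated}
 S_{\mathrm{total}}\bigl((a_{ij})_{i,j}\bigr)=
 S_{\mathrm{outer}}\bigl(\bigl(S_{\mathrm{inner},i}((a_{ij})_j)
 \bigr)_i\bigr).
\end{equation}
\end{constr}

\begin{constr} \label{ties}
 A \emph{tie} consists of rows $\rho_l=(y_l;z_{l0},z_{l1},\dots)$ and
nonzero scalars $c_l\in k$, where $1\le l\le s$ and $1\le s\le3$.
 The rows must lie in distinct trees, and the weights~$\varepsilon_l$
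of these trees must satisfy $\sum_lc_l\varepsilon_l=0$.

 Given a set of ties, we enlarge $B$ to a poset $X$ by adjoining, for
each tie, new elements $t$ and~$m_j$, \,$j\in\boN$.
 The order is generated by that of $B$ and the inequalities
$$
 z_{lj}<m_j<t \quad\text{and}\quad y_l<t.
$$
 Extend $P$ to $X$ by putting
$$
 P(m_j)=k^s/k\cdot(c_1,\dots,c_s) \quad\text{and}\quad P(t)=k.
$$
 The map $P(z_{lj})\rarrow P(m_j)$ is induced by the $l$-th coordinate
embedding.
 The map $P(m_j)\rarrow P(t)$ takes the class of $(v_l)$ to
$\sum_l\varepsilon_lv_l$, and $P(y_l)\rarrow P(t)$ is the identity.

 For a fixed tie, an element $x\in B$ satisfies $x\le y_l$ for at most
one~$l$, and $x\le z_{lj}$ for at most one pair $(l,j)$.
 So $X$ has finite intervals.
 Each interval has a unique maximal chain, except for the intervals
$[x,t]$ with $x\le z_{lj}$, which have two: one through~$y_l$ and one
through~$m_j$.
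 Both the resulting maps $P(z_{lj})\rarrow P(t)$ are equal
to~$\varepsilon_l$.
 Thus $P$ is a $kX$-module.
 Its components have dimensions at most~$2$.
 The chains in $X$ have at most four elements, since no $z_{lj}$ is
the root of a tree.
\end{constr}

\begin{lem} \label{ties-impose-equations}
 A contramodule structure on the restriction of $P\ot V$ to $B$ extends
to a contramodule structure on the $kX$-module $P\ot V$ if and only if\/
$\sum_lc_lS_{\rho_l}=0$ for every tie.
 The extension is unique.
\end{lem}

\begin{proof}
 We apply Lemma~\ref{inductive-structure}.
 New elements coming from different ties are incomparable, so the ties
can be treated separately.
 The module $F_{m_j}^1=\bigoplus_lF_{z_{lj}}$ is finitely presented.
 So, by Lemma~\ref{completed-tensor}(c), the module structure determines
a unique extension to all the~$m_j$.
 Denote the resulting contramodule by~$\fQ$.

 The description of the intervals $[x,t]$ gives an exact sequence of
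bounded modules
$$
 0\rarrow\bigoplus\nolimits_{l,j}F_{z_{lj}}\rarrow
 \bigoplus\nolimits_lF_{y_l}\oplus\bigoplus\nolimits_jF_{m_j}
 \rarrow F_t^1\rarrow0,
$$
where $F_{z_{lj}}$ maps to $F_{y_l}$ and $F_{m_j}$ with opposite signs.
 By Lemma~\ref{completed-tensor}, the space $F_t^1\wot\fQ$ is
the cokernel of the map
$$
 (V^\boN)^s\rarrow V^s\oplus\prod\nolimits_j\fQ(m_j), \qquad
 (a_l)_l\longmapsto
 \bigl((S_{\rho_l}(a_l))_l,\,-q((a_l)_l)\bigr).
$$
 Here $q$~is the product of the projections $V^s\rarrow\fQ(m_j)$.
 It is surjective, and its kernel consists of the tuples
$(c_1a,\dots,c_sa)$ with $a\in V^\boN$.

 A map from this cokernel to $P(t)\ot V=V$ that agrees with the module
structure must restrict to the summation map on~$V^s$.
 A map with this restriction exists if and only if
$\sum_lS_{\rho_l}(a_l)=0$ on the kernel of~$q$, and then it is unique.
 This is the condition of the lemma.
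 On the factor $\fQ(m_j)$, the resulting map takes the class of $(v_l)$
to $\sum_l\varepsilon_lv_l$, so it does agree with the module structure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{universality}]
 Let $B$ consist of two fans of weight~$1$, a fan $\Phi_g$ of weight~$0$
for every $g\in A$, and a double fan $\Psi_{g,h}$ of weight~$0$ for
every pair $g$, $h\in A$.
 Denote the maps $V^\boN\rarrow V$ attached to the first two fans by
$\Sigma$ and~$\Sigma'$, and the map attached to $\Phi_g$ by~$S_g$.
 Each of the following equations corresponds to a tie.
\begin{enumerate}
\item $\Sigma=\Sigma'$, and
$S_1(a_0,a_1,\dots)=\Sigma(a_0,a_1,\dots)-\Sigma'(0,a_0,a_1,\dots)$.
 The last term comes from the row $(r;r_1,r_2,\dots)$ of the second fan.
\item $\sum_lc_lS_{g_l}=0$ whenever $\sum_lc_lg_l=0$ is a linear
relation with nonzero coefficients between one, two, or three distinct
elements of~$A$.
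\item The outer map of $\Psi_{g,h}$ equals $S_g$, and each of its inner
maps equals~$S_h$.
\item For $h\ne1$, the total maps of $\Psi_{g,h}$ and $\Psi_{gh,1}$
are equal.
\end{enumerate}
 Let $X$ and $P$ be produced from these ties by
Construction~\ref{ties}.

 Equations~(2) say that $S_g$ depends linearly on~$g$.
 Equations~(3) determine the structures on the double fans.
 In view of~\eqref{iterated}, equations~(4) then become
\begin{equation} \label{multiplicative}
 S_g\bigl(\bigl(S_h((a_{ij})_j)\bigr)_i\bigr)=
 S_{gh}\bigl(\bigl(S_1((a_{ij})_j)\bigr)_i\bigr)
 \qquad\text{for all $g$, $h\in A$,}
\end{equation}
the case $h=1$ being a tautology.
 By Lemma~\ref{ties-impose-equations}, a contramodule structure on
$P\ot V$ is therefore the same as a map $\Sigma=\Sigma'$ extending
the finite summation, together with maps $S_g$ that annihilate
the finitely supported sequences, depend linearly on~$g$, and satisfy
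(1) and~\eqref{multiplicative}.

 Given such data, put $U=S_1$ and $gv=S_g(v,v,\dots)$.
 By~(1), we have $U(v,v,\dots)=\Sigma(v,0,0,\dots)=v$.
 So $U$ is a generalized limit and $1v=v$.
 Substituting $a_{ij}=v$ into~\eqref{multiplicative} gives
$g(hv)=(gh)v$; thus $V$ is an $A$-module.
 Now let $b\in V^\boN$.
 Substituting $g=1$ and $a_{ij}=b_j$ gives $S_h(b)=hU(b)$.
 Substituting $g=1$ and $a_{ij}=b_i$ gives $U(hb)=S_h(b)$.
 So $U$ is $A$-linear.
 Applying~(1) to the sequence of partial sums of~$b$, we see that all
the data are recovered from the module structure and $U$ by the formulas
\begin{equation} \label{recovered}
 S_g=gU \quad\text{and}\quad
 \Sigma(b)=U(b_0,\>b_0+b_1,\>b_0+b_1+b_2,\>\dots).
\end{equation}

 Conversely, take an $A$-module structure on $V$ and an $A$-linear
generalized limit~$U$, and define $S_g$ and $\Sigma$
by~\eqref{recovered}.
 The partial sums of a finitely supported sequence are eventually
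constant, so $\Sigma$ extends the finite summation.
 Equation~(1) holds because the sequence $(a_0,a_1-a_0,a_2-a_1,\dots)$
has the partial sums~$a_n$.
 Equation~\eqref{multiplicative} holds because $U$ commutes with~$h$.
 The two constructions are mutually inverse.

 Over an extension field~$k'$, the same arguments apply to
a $k'$-vector space $V$ and $k'$-linear maps.
 They produce a $k$-algebra homomorphism from $A$ to the $k'$-linear
operators on $V$, that is, a $(k'\ot A)$-module structure, together
with a generalized limit linear over $k'\ot A$.
\end{proof}

\bigskip

\end{document}
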